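# Large-data modified wave operators for Schrödinger equations with a general critical homogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the final state problem for $i\partial_tu+\frac12\Delta u=F(u)$ in dimensions $d\le3$, where $F$ is homogeneous of degree $1+2/d$ and need not be gauge invariant. Earlier results for this class require $\widehat{u_+}$ to be uniformly small and to vanish at the origin. We allow weighted data of arbitrary size and ask only that the single number $\widehat{u_+}(0)$ be small. When this number and the non-gauge-invariant part of $F$ are both nonzero, we identify a discretely self-similar second term and the optimal convergence rate $t^{-d/4}$. For mass-conserving $F$ we also prove small-data existence in every dimension $d\ge2$.

## 1. Introduction

Let $p=2/d$ and $\mathcal L=i\partial_t+\frac12\Delta$ on $\mathbb R^{1+d}$. We study
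$$\mathcal Lu=F(u),\qquad F(\zeta)=|\zeta|^{1+p}g(\arg\zeta),\qquad g(\theta)=\sum_{n\in\mathbb Z} g_ne^{in\theta}.\tag{1.1}$$
The normalization $i\partial_t+\Delta$ of [1] differs by a rescaling of time. Throughout we assume
$$g\text{ is Lipschitz},\qquad g_0=0,\qquad g_1\in\mathbb R.$$
Write $G(\zeta)=g_1|\zeta|^p\zeta$, $N=F-G$, and $\|N\|=\|(g-g_1e^{i\theta})'\|_\infty$. For a final state $u_+$, put $\phi=e^{-i\pi d/4}\widehat{u_+}$ and
$$\Phi=\frac{|x|^2}{2t},\qquad a(t,\xi)=\phi(\xi)e^{-ig_1|\phi(\xi)|^p\log t},\qquad u_\phi=t^{-d/2}e^{i\Phi}a(t,x/t).$$
The problem is to find a solution with $\|u(t)-u_\phi(t)\|_2\to0$ as $t\to\infty$.

Solutions are taken in $C_tL^2\cap L^q_{t,\mathrm{loc}}L^r$, where $r=2+p$ and $q=2r$. For $d=3$ the second condition follows from the first by the endpoint Strichartz estimate.

### Previous results

**General $F$.** Polynomial nonlinearities were treated in [7, 8]. The general class was treated by Masaki and Miyazaki [2] for $d=1,2$, and by Masaki, Miyazaki and Uriya [1] for $d=3$. The theorem of [1] assumes:

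* $\sum|n|^{1+\eta}|g_n|<\infty$ for some $\eta>0$, which implies $g\in C^1$;
* $\phi\in H^2$, with $\|\phi\|_\infty$ small;
* $|\xi|^{-\delta}\phi\in L^2$ with $3/2<\delta<\min(5/3,\,3/2+2\eta)$, which forces $\phi(0)=0$.

The last condition is printed as $u_+\in H^{-\delta}$ in the arXiv version, whose proof uses the homogeneous norm. The conclusion is $\|u-u_\phi\|_2=O(t^{-b})$ for all $b<\delta/2$.

Kawamoto and Miyazaki [3] replaced $H^2$ by $H^\delta$ and kept the other hypotheses. To my knowledge this is the best known result for general $F$.

**Gauge-invariant $F$, that is, $N=0$.** The small-data theory is due to Ozawa and to Ginibre and Ozawa [6]. Kawamoto and Mizutani [5] removed smallness in the one-dimensional defocusing case. Shen and Wu [4] then treated all $\phi\in H^s$, $d/2<s\le2$, $d\le3$, for both signs, with rate $t^{-s/2}\log^2t$. For $d\ge4$, the modified scattering results I know of impose non-vanishing conditions on the data [9, 10].

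### New results

**Theorem 1.** *Let $d\in\{1,2,3\}$ and $d/2<s<\min(d,1+2/d)$. For each $M>0$ there is $\varepsilon_0=\varepsilon_0(d,M)>0$ with the following property. Let $\phi\in H^s$, and set*
$$m=|\phi(0)|\quad\text{if }g\in C^1,\qquad m=\|\phi\|_\infty\quad\text{otherwise}.$$
*Suppose $|g_1|m^p<M$ and $\|N\|m^p<\varepsilon_0$. Then:*

1. *There is a solution $u$ of (1.1) on some $[T,\infty)$ such that*
$$\|u(t)-u_\phi(t)-W(t)\|_2=o(t^{-d/4}).\tag{1.2}$$
*Here $W$ depends only on $F$ and $\phi(0)$. It satisfies $\|W(t)\|_2\lesssim t^{-d/4}$ and $W(t,x)=\lambda_0^{d/2}W(\lambda_0t,\sqrt{\lambda_0}\,x)$ for some $\lambda_0>1$. Any two solutions satisfying (1.2) coincide for large $t$.*

2. *If $\phi(0)=0$ or $N=0$, then $W=0$ and $\|u(t)-u_\phi(t)\|_2=O(t^{-b})$ for every $b<s/2$.*

3. *Otherwise $\|u(t)-u_\phi(t)\|_2=O(t^{-d/4})$, and no solution achieves $o(t^{-d/4})$.*

In particular, for $d=3$ and $g\in C^1$, the conclusion of [1, Theorem 1.1] holds with $\delta=s$ for **every** $\phi\in H^s$ with $\phi(0)=0$, whatever its size. An example is $F(u)=|\operatorname{Re}u|^{2/3}\operatorname{Re}u$.

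Compared with [1, 2, 3], Theorem 1 removes the uniform smallness, removes the low-frequency vanishing, and weakens the regularity of $g$. For $N=0$ it recovers the existence theorem of [4], with a slightly weaker rate. I do not know whether smallness of $\phi(0)$ is necessary when $N\ne0$.

**Theorem 2.** *Let $d\ge2$, $1/2<s<1$, and suppose $\operatorname{Im}(\bar\zeta F(\zeta))\equiv0$. There is $\varepsilon_1(d)>0$ such that, if $\phi\in H^s\cap L^\infty$ and $\|g'\|_\infty\|\phi\|_\infty^p\le\varepsilon_1$, then (1.1) has a global solution with*
$$\|u(t)-u_\phi(t)\|_2=O(t^{-s/2}\log^2t).$$

This includes $F=\pm|u|^{2/d}u$ for all $d\ge4$, with no condition on the zeros of $\phi$. Uniqueness is not claimed in Theorem 2.

### Method

The linearization of (1.1) at $u_\phi$ has a potential of size $C/t$ with $C$ large. Gronwall's inequality therefore loses a large power of $t$. For $N=0$ this loss was removed in [4].

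For $N\neq0$ we show that the additional terms average to zero on every wave with nonzero velocity. Waves with nearly zero velocity can be amplified. However, they cross the region where $\phi(x/t)$ is large in bounded logarithmic time. This is the content of Section 5.

The region $|x|\lesssim\sqrt t$, where $N(u_\phi)$ does not oscillate, is described by an exact discretely self-similar solution, constructed in Section 6.

## 2. Preliminaries

For a compact time interval $I$, set
$$S(I)=CL^2\cap L^qL^r,\qquad S'(I)=L^1L^2+L^{q'}L^{r'},\qquad P(I)=L^1L^\infty+L^{q/(q-2)}L^{r/p}.$$
The pair $(q,r)$ is admissible. Hölder's inequality gives
$$\|Vw\|_{S'}\le\|V\|_P\|w\|_S,\qquad \||w|^p\|_{P(I)}\le|I|^{1/2}\|w\|_{S(I)}^p.\tag{2.1}$$

We use the Strichartz estimate $\|w\|_S\lesssim\|w(t_0)\|_2+\|\mathcal Lw\|_{S'}$ [11] and the local smoothing estimate [12]
$$\||D|^{1/2}e^{it\Delta/2}f\|_{L^2(\mathbb R\times\{|x|\le R\})}\lesssim R^{1/2}\|f\|_2,\qquad D=-i\nabla.\tag{2.2}$$
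By the Christ–Kiselev and Aubin–Lions lemmas, these imply:

**(C)** If $w_j$ is bounded in $S(I)$ and $\mathcal Lw_j$ is bounded in $S'(I)$, then $w_j$ is precompact in $L^2(I;L^2_{\rm loc})$.

For $T\ge0$, define
$$\|w\|_{X^b_T}=\sup_{t>T}t^b\|w\|_{S([t,2t])},\qquad \|e\|_{Y^b_T}=\sup_{t>T}t^b\|e\|_{S'([t,2t])},\qquad \|V\|_{P_T}=\sup_{t>T}\|V\|_{P([t,2t])}.$$
We omit $b$ when $b=d/4$. By (2.1), $\||w|^p\|_{P_T}\le\|w\|_{X_T}^p$. By interpolation, a function $z\in C_tL^2$ lies in $X_T^b$ if $\|z(t)\|_2+t^{d/4}\|z(t)\|_\infty\lesssim t^{-b}$.

The scaling
$$w^\lambda(t,x)=\lambda^{d/2}w(\lambda t,\sqrt\lambda\,x)$$
preserves (1.1) and the norm of $X_0$. The corresponding scalings of sources and potentials preserve the norms of $Y_0$ and $P_0$.

We have $|N(\zeta)-N(\zeta')|\lesssim\|N\|(|\zeta|+|\zeta'|)^p|\zeta-\zeta'|$, and similarly for $F$. If $H\in C^1(\mathbb C)$ is homogeneous of degree $1+p$, its real differential satisfies, for every $\delta>0$,
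$$|DH(\zeta+w)-DH(\zeta)|\le\delta|\zeta|^p+C_\delta|w|^p.\tag{2.3}$$
Hence, when $|g_1|\le M$ and $\|N\|\le1$,
$$\begin{aligned}&|F(\zeta+w)-F(\zeta+w')-DG(\zeta)(w-w')|\\&\qquad\le\big[(\delta+C\|N\|)|\zeta|^p+C_{\delta,M}(|w|+|w'|)^p\big]\,|w-w'|.\end{aligned}\tag{2.4}$$

A *potential* is a function $A(t,x)$ with values in the real-linear maps of $\mathbb C$. Suppose $\|A\|_{P_T}\le K$. By subdividing time and using the Strichartz estimate, we obtain a propagator $U_A(t,t')$ for $\mathcal Lw=Aw$. We also obtain, on $I=[t,\Lambda t]$ with $t>T$ and $t_0\in I$,
$$\|w\|_{S(I)}\le C(K,\Lambda)\big(\|w(t_0)\|_2+\|\mathcal Lw-Aw\|_{S'(I)}\big).\tag{2.5}$$
We say that $A$ has **type $(\beta,K)$ on $(T,\infty)$** if $\|A\|_{P_T}\le K$ and
$$\|U_A(t,t')\|_{L^2\to L^2}\le K(t'/t)^\beta\qquad(T<t\le t').$$

**Lemma 2.1.** Let $\beta>0$.

(a) If $\|A\|_{P_T}\le K$ and, for one $\Lambda\ge2$, $\|U_A(t,\Lambda t)\|\le\Lambda^\beta$ for all $t>T$, then $A$ has type $(\beta,C(K,\Lambda))$.

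(b) Let $A$ have type $(\beta,K)$ and let $\beta'>\beta$. There are $\delta,K'>0$, depending only on $d,\beta,\beta',K$, such that $A+B$ has type $(\beta',K')$ whenever $\|B\|_{P_T}\le\delta$.

(c) Let $d\le3$ and let $A$ have type $(1/5,K)$. There is $K_1=K_1(K)$ with the following property. Suppose $\|\mathcal E\|_{Y_T}\le\rho/(2K_1)$. Suppose also that, for all $w,w'$ in the closed $\rho$-ball of $X_T$,
$$|F(v+w)-F(v+w')-A(w-w')|\le V|w-w'|$$
for some $V$ with $\|V\|_{P_T}\le1/(2K_1)$. Then
$$\mathcal Lw=F(v+w)-F(v)-\mathcal E$$
has exactly one solution in that ball. It satisfies $\|w\|_{X_{T'}^b}\le2K_1\|\mathcal E\|_{Y_{T'}^b}$ for $T'\ge T$ and $d/4\le b\le1$.

*Proof.* For (a), iterate and use (2.5) on the last interval.

For (b), choose $\Lambda$ with $K\Lambda^\beta+1\le\Lambda^{\beta'}$. By (2.5), the two propagators over $[t,\Lambda t]$ differ by at most $C(K,\Lambda)\delta$. Now apply (a).

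For (c), solve $\mathcal Lw-Aw=e$ from $t=\infty$. The part of $e$ in $[2^kt,2^{k+1}t]$ contributes at most $C2^{k/5}(2^kt)^{-b}\|e\|_{Y^b_{T'}}$ to $\|w\|_{S([t,2t])}$. Since $b\ge1/4$, the solution operator maps $Y_{T'}^b$ to $X_{T'}^b$ with norm at most some $K_1$. A homogeneous solution that is $O(t^{-1/4})$ in $L^2$ vanishes.

The nonlinear equation is therefore a fixed point problem for a $\frac12$-contraction of the ball. The last estimate holds by induction for the Picard iterates starting at $0$, and so holds for their limit. ∎

Fix a radial, radially nonincreasing $\chi\in C_c^\infty$ with $\chi=1$ on $\{|x|\le1\}$ and $\chi=0$ on $\{|x|\ge2\}$. For an integer $J\ge1$ we use the partition of unity
$$\theta_0=\chi,\qquad\theta_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)\quad(0<j<J),\qquad\theta_J=1-\chi(2^{1-J}\cdot).\tag{2.6}$$

## 3. Approximate solutions

The Fourier expansion and the mode-dependent cutoffs below come from [1, 2]. Explicit correctors of this kind appear in [7].

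For an amplitude $\alpha(t,\xi)$, write $\{\alpha\}_n=t^{-d/2}e^{in\Phi}\alpha(t,x/t)$. Put $y=\sqrt t\,\xi$. Direct computation gives
$$t\mathcal L\{\alpha\}_n=\Big\{\tfrac{n-n^2}2|y|^2\alpha+i(n-1)\big(\xi\cdot\nabla+\tfrac d2\big)\alpha+it\partial_t\alpha+\tfrac1{2t}\Delta\alpha\Big\}_n.\tag{3.1}$$
For $n\ne0,1$, let $Z_n\alpha=\{2(n-n^2)^{-1}\langle y\rangle^{-2}\alpha\}_n$. Since $|y|^2\langle y\rangle^{-2}=1-\langle y\rangle^{-2}$, (3.1) yields
$$t^{d/2}\big|t\mathcal LZ_n\alpha-\{\alpha\}_n\big|\lesssim\frac{|\alpha|+n^{-2}|t\partial_t\alpha|}{\langle y\rangle^2}+\frac{|\nabla\alpha|}{|n|\sqrt t\,\langle y\rangle}+\frac{|\Delta\alpha|}{n^2t}.\tag{3.2}$$

All sums below are over $n\ne0,1$. With $a_n=|a|^{1+p-n}a^n$, we have $N(u_\phi)=t^{-1}\sum g_n\{a_n\}_n$. By Cauchy–Schwarz and Parseval,
$$\sum|n|^\mu|g_n|\lesssim_\mu\|N\|\qquad(\mu<1/2).\tag{3.3}$$

Let $u_\circ$ be the function $u_\phi$ formed with the constant amplitude $\phi(0)$. Then $\mathcal Lu_\circ=G(u_\circ)$. Set $z_\circ=\sum g_nZ_n(a_n(t,0))$. If $|g_1|\le M$ and $|\phi(0)|\le1$, then (3.2) gives
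$$|z_\circ|+t|\mathcal Lz_\circ-N(u_\circ)|\le C_M\|N\|\,t^{-d/2}\langle x/\sqrt t\rangle^{-2}\qquad(t>0).\tag{3.4}$$

In the rest of this section $t\ge3$, $\ell=\log t$, and $\Pi_n=\chi(D_\xi/(|n|\sqrt t))$. Constants may depend on $F,\phi,s$.

**Lemma 3.1.** Let $d,s,\phi$ be as in either theorem, and let $\mu=\max(1/3,1-s)<1/2$. For $n\ne0$,
$$\|(1-\Pi_n)a_n\|_2+\|(t\partial_t\Pi_n)a_n\|_2+\frac{\|\Delta\Pi_na_n\|_2}{n^2t}+\frac{\|\langle y\rangle^{-1}\nabla\Pi_na_n\|_2}{|n|\sqrt t}\lesssim|n|^\mu\ell^2t^{-s/2}.$$
For $n=1$ the same bound holds with $a$ in place of $a_1$.

*Proof.* Write $a_n=H_n(\phi)$. On bounded subsets of $\mathbb C\setminus\{0\}$,
$$|DH_n(\zeta)|\lesssim|n|\ell|\zeta|^p,\qquad|D^2H_n(\zeta)|\lesssim(n\ell)^2|\zeta|^{p-1}.$$
Also $a=\phi+H(\phi)$, where $H$ obeys the bounds of $H_1$. So the argument below applies to $a$ as well.

Let $\delta_k^2$ denote the symmetric second difference with step $k$. We claim that
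$$\|\delta_k^2a_n\|_2\lesssim|n|^{s+\mu}\ell^2|k|^s.\tag{3.5}$$
For $s<1$ this follows from the Lipschitz bound on $H_n$.

For $s>1$ we have $s-1<p\le1$. By separating the cases $|\zeta-\zeta'|\le|\zeta|/2$ and $|\zeta-\zeta'|>|\zeta|/2$, we find $[DH_n]_{C^{s-1}}\lesssim(|n|\ell)^s$. Hence
$$|\delta_k^2a_n|\lesssim|n|\ell|\delta_k^2\phi|+(|n|\ell)^s\sum_\pm|\phi(\cdot\pm k)-\phi|^s.$$
Since $s>d/2$, Sobolev embedding gives $\nabla\phi\in L^{2s}$, and (3.5) follows.

By (3.5), the part of $a_n$ at frequencies comparable to $R$ has $L^2$ norm $\lesssim|n|^{s+\mu}\ell^2R^{-s}$. Dyadic summation bounds the first three terms, and also the fourth if $s<1$.

If $s>1$, put $1/\nu=1/2-(s-1)/d$. Then
$$\|\nabla\Pi_na_n\|_\nu\lesssim|n|\ell\|\nabla\phi\|_\nu\lesssim|n|\ell,\qquad\|\langle y\rangle^{-1}\|_{L_\xi^{d/(s-1)}}\lesssim t^{-(s-1)/2}.$$
Hölder's inequality bounds the fourth term. ∎

Put $z_1=\{(\Pi_1-1)a\}_1$. Since $it\partial_ta=g_1a_1$,
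$$t\big(\mathcal L(u_\phi+z_1)-G(u_\phi)\big)=\big\{i(t\partial_t\Pi_1)a+g_1(\Pi_1-1)a_1+\tfrac1{2t}\Delta\Pi_1a\big\}_1.$$
Lemma 3.1 therefore gives
$$\|z_1\|_2+t\|\mathcal L(u_\phi+z_1)-G(u_\phi)\|_2\lesssim\ell^2t^{-s/2}.\tag{3.6}$$

**Lemma 3.2.** Let $d,s,\phi$ be as in Theorem 1. There are $\sigma>d/2$ and a function $z$ such that, for all $b<\sigma/2$,
$$z\in X_3^b,\qquad e:=\mathcal L(u_\phi+z)-F(u_\phi)+N(u_\circ)\in Y_3^b.$$
If $\phi(0)=0$ or $N=0$, one can take $\sigma=s$.

*Proof.* We have $\phi\in C^\gamma$ with $\gamma=s-d/2\in(0,1)$. Thus $\|(\Pi_1-1)a\|_\infty\lesssim\ell t^{-\gamma/2}$, and $z_1\in X^b_3$ for $b<s/2$. Together with (3.6), this settles the case $N=0$.

In general, put $\tilde a_n=a_n-a_n(t,0)$. Let $\gamma'=\gamma$ if $\phi(0)=0$, and $\gamma'=\gamma/3$ otherwise. Then
$$|\tilde a_n|+|n|^{-1}|t\partial_t\tilde a_n|\lesssim|n|^{1/3}\ell|\xi|^{\gamma'}.$$
Indeed, the left side is $\lesssim|\phi(\xi)|$ if $\phi(0)=0$, and it is always $\lesssim\min(1,|n|\ell|\xi|^\gamma)$.

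The operators $\Pi_n$ and $t\partial_t\Pi_n$ are convolutions with Schwartz kernels at a scale at most $t^{-1/2}$. Thus $\alpha_n=\Pi_n\tilde a_n=\Pi_na_n-a_n(t,0)$ satisfies
$$|\alpha_n|+|n|^{-1}|t\partial_t\alpha_n|\lesssim|n|^{1/3}\ell\,t^{-\gamma'/2}\langle y\rangle^{\gamma'}.\tag{3.7}$$

Set $\sigma=d/2+\gamma'$ and $z=z_1+\sum g_nZ_n\alpha_n$. Because $\sigma<2$, we have $\|\langle y\rangle^{\gamma'-2}\|_{L^2_\xi}=Ct^{-d/4}$. Hence (3.3) and (3.7) give $z\in X_3^b$ for $b<\sigma/2$.

Finally,
$$N(u_\phi)-N(u_\circ)=t^{-1}\sum g_n\{\alpha_n+(1-\Pi_n)a_n\}_n.$$
Combining (3.2), (3.3), (3.6), (3.7) and Lemma 3.1 gives $\|e(t)\|_2\lesssim\ell^2t^{-1-\sigma/2}$. ∎

## 4. The gauge-invariant linearization

The next estimate is due to Shen and Wu [4, Section 3]. We include a short proof, since we need the dependence of the constants. It uses their two mechanisms, nilpotency at low frequency and a corrected energy at high frequency. It also uses the quantity $\operatorname{Re}(\bar av)$, which appears in [5].

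**Proposition 4.1.** Let $\phi$ be bounded and Hölder continuous, with $|g_1|\|\phi\|_\infty^p\le M$, and let $\beta>0$. Then $DG(u_\phi)$ has type $(\beta,K)$ on $(T,\infty)$ for some $T$, with $K=K(d,M,\beta)$. If $\phi$ is constant, one can take $T=0$.

*Proof.* We may assume $\|\phi\|_\infty\le1$ and $|g_1|\le M$. For $w=\{v\}_1$, the equation becomes
$$it\partial_tv=\kappa v+Bv,\qquad\kappa=-\frac\Delta{2t},$$
$$Bv=g_1|\phi|^pv+pg_1|\phi|^{p-2}a\operatorname{Re}(\bar av)=c_0v+c\bar v.$$
Here $c_0$ is real and $|c_0|+|c|+|t\partial_tc|\le C_M$. Both coefficients are Hölder continuous in $\xi$ with constant $O(\log t)$.

Fix $\Lambda=4^J$. Consider $t\in[T,\Lambda T]$ and a solution with $\|v(\Lambda T)\|_2=1$. Below, $o(1)$ refers to $T\to\infty$, uniformly in $t$ and $v$. Gronwall's inequality gives $\|v(t)\|_2\le\Lambda^{C_M}$.

Put $v_j=\theta_j(D/\sqrt T)v$. These multipliers commute with conjugation. Their commutators with $c_0$ and $c$ are $o(1)$ in operator norm, by the Hölder bound. Therefore
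$$it\partial_tv_j=\kappa v_j+f_j,\qquad f_j=\theta_j(D/\sqrt T)Bv=Bv_j+o(1).$$
Put $t_j=4^jT$. Given $\epsilon>0$, we choose a small $\delta=\delta(\epsilon,M)$ and consider three ranges of time.

*Range $t>2t_j/\delta$.* Here $j<J$ and $\|\kappa v_j\|_2\le\delta\|v_j\|_2$. For $\varrho=\operatorname{Re}(\bar av_j)$, the potential terms cancel:
$$t\partial_t\varrho=\operatorname{Im}(\bar a\kappa v_j)+o(1).$$
By separating small and large values of $|\phi|$, we also have $pM|\phi|^{p-1}|\varrho|\le\epsilon|v_j|+C_\epsilon|\varrho|$. Thus $E=\|v_j\|_2^2+\Gamma^2\|\varrho\|_2^2$ satisfies
$$|tE'|\le(2\epsilon+C_\epsilon/\Gamma+\Gamma\delta)E+o(1).$$
Choose $\Gamma$ large and then $\delta$ small, so that the bracket is at most $4\epsilon$.

*Range $t<\delta t_j/8$.* Here $j>0$, and $\kappa\ge1/\delta$ on the Fourier supports of $v_j$ and $f_j$. Let $\tilde c$ be $c$ mollified in $\xi$ at scale $T^{-1/4}$. Then $\|\tilde c-c\|_\infty=o(1)$ and $\|[\kappa,\overline{\tilde c}\,]\kappa^{-1}v_j\|_2=o(1)$. With $\langle f,f'\rangle=\int f\overline{f'}$, set
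$$E=\|v_j\|_2^2+\operatorname{Re}\langle\tilde c\,\bar v_j,\kappa^{-1}v_j\rangle=(1+O(\delta))\|v_j\|_2^2.$$
We have $t\partial_t\|v_j\|_2^2=2\operatorname{Im}\langle c\bar v_j,v_j\rangle+o(1)$.

When $t\partial_t$ acts on the correction, the two terms coming from $-i\kappa v_j$ sum to $-2\operatorname{Im}\langle c\bar v_j,v_j\rangle+o(1)$. Every other term retains a factor $\kappa^{-1}$. Hence, for small $\delta$,
$$|tE'|\le C_M\delta E+o(1)\le4\epsilon E+o(1).$$

*Remaining range.* Its logarithmic length is at most $\log(16/\delta^2)$, so Gronwall's inequality loses only a constant.

Combining the three ranges and summing over $j$, we get
$$\|v(T)\|_2\le C(\epsilon,M)(J+1)\Lambda^{2\epsilon}+o(1).$$
Take $\epsilon=\beta/4$, then $J=J(d,M,\beta)$ large, and then $T$ large. Lemma 2.1(a) applies. If $\phi$ is constant, all the $o(1)$ terms vanish for every $T>0$. ∎

## 5. The full linearization for large data

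This section contains the main new estimate.

**Proposition 5.1.** Let $g\in C^1$, $|g_1|\le M$ and $\|N\|\le\varepsilon_0$, with $\varepsilon_0=\varepsilon_0(d,M)$ small. Let $\phi$ be Hölder continuous and tend to zero at infinity, with $|\phi(0)|<1$. Then $DF(u_\phi)$ has type $(1/6,K)$ on $(T,\infty)$ for some $K$ and $T$.

No bound on $\|\phi\|_\infty$ is imposed.

### 5.1. An averaging lemma

Fix $\Lambda=2^J$ and $I=[1,\Lambda]$. Replace $(t,x)$ by $(t/h,x/h)$, where $h\to0$. The linearized equation on $[1/h,\Lambda/h]$ becomes
$$(i\partial_t+\tfrac h2\Delta)w=(L_G+L_N)w\quad\text{on }I,\tag{5.1}$$
where $L_H=t^{-1}DH\big(e^{i\Phi/h}a(t/h,x/t)\big)$ for $H=G,N$.

Let $U_h(t)=e^{ith\Delta/2}$. Call a uniformly bounded family $\mathcal R=\mathcal R^h(t)$ of real-linear operators on $L^2$ *negligible* if
$$\sup_{t_1,t_2\in I}\Big\|\int_{t_1}^{t_2}U_h(-t)\mathcal R(t)U_h(t)\,dt\Big\|\longrightarrow0\qquad(h\to0).$$
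This property is preserved by sums, by uniform limits, and by composition with uniformly bounded time-independent Fourier multipliers.

Let $w$ solve (5.1) with $\|w(\Lambda)\|_2\le1$. Let $U$ be the propagator of any equation of the form (5.1) with a uniformly bounded potential. If $\mathcal R$ is negligible, then, uniformly in $w$,
$$\sup_{t\in I}\Big\|\int_t^\Lambda U(t,\tau)\,i\mathcal R(\tau)w(\tau)\,d\tau\Big\|_2\longrightarrow0.\tag{5.2}$$
Indeed, $U(t,\tau)U_h(\tau)$ and $U_h(-\tau)w(\tau)$ are norm-Lipschitz in $\tau$, uniformly in $h$. Freezing them on intervals of length $\delta$ costs $O(\delta)$ and leaves a finite sum that tends to zero.

Call $c=c^h(t,x)$ a *slow coefficient* if:

* it is uniformly bounded and tends to zero as $|x|\to\infty$, uniformly in $t,h$;
* on each compact set it is Hölder continuous, with a fixed exponent and constant $O(|\log h|)$.

For such $c$, and with $\xi=x/t$, consider the following operators and their resonance functions:
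$$\begin{aligned}A_k^+w&=ce^{ik\Phi/h}w,&\qquad\Omega_k^+&=k\,\xi\cdot\eta+\tfrac{k^2-k}2|\xi|^2,\\A_k^-w&=ce^{ik\Phi/h}\bar w,&\Omega_k^-&=|\eta|^2-k\,\xi\cdot\eta+\tfrac{k^2-k}2|\xi|^2.\end{aligned}$$

Let $\operatorname{Op}(\psi)=\psi^{\rm w}(t,x,hD)$ be the Weyl quantization of a smooth symbol that is bounded together with all its $(x,\eta)$-derivatives. We use these standard facts [13, Chapters 4–5]:

* $\operatorname{Op}(\psi)^*=\operatorname{Op}(\bar\psi)$ and $\operatorname{Op}(\psi)\operatorname{Op}(\psi')=\operatorname{Op}(\psi\psi')+O(h)$;
* $\limsup_{h\to0}\|\operatorname{Op}(\psi)\|\le C\sup|\psi|$;
* $U_h(-t)\operatorname{Op}(\psi)U_h(t)$ has symbol exactly $\psi(t,x+t\eta,\eta)$;
* $e^{-ik\Phi/h}\operatorname{Op}(\psi)e^{ik\Phi/h}$ has symbol exactly $\psi(t,x,\eta+k\xi)$.

**Lemma 5.2.** Let $(A,\Omega)=(A_k^\pm,\Omega_k^\pm)$. Suppose that, for every $(x_0,\eta)$, there are only finitely many $t\in I$ such that $\Omega=0$ and $\psi\ne0$ at $(t,x_0+t\eta,\eta)$. Then $A\operatorname{Op}(\psi)$ is negligible.

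*Proof.* By uniform boundedness, it suffices to prove, for each $\vartheta\in C_c^\infty((1,\Lambda))$, that
$$\int\vartheta(t)\langle A\operatorname{Op}(\psi)w,w'\rangle\,dt\longrightarrow0$$
uniformly over $w=U_h(t)f$ and $w'=U_h(t)f'$ with $\|f\|_2,\|f'\|_2\le1$.

*Reduction to compact support.* Up to an arbitrarily small uniform error, $c$ is compactly supported in $x$. Mollify it in $(t,x)$ at scale $h^{1/4}$, at a cost $o(1)$. We may then assume that $c$ is supported in $|x|\le R$, and that $h\partial_tc$, $h\nabla c$ and $h^2\Delta c$ are $o(1)$.

For $\psi_1=\psi\chi(x/R)\chi(\eta/R')$ we have
$$A\operatorname{Op}(\psi-\psi_1)=A\operatorname{Op}(\psi)\chi(x/R)\big(1-\chi(hD/R')\big)+O(h).$$
By (2.2),
$$\|\chi(x/R)(1-\chi(hD/R'))w\|_{L^2_{t,x}}\lesssim(R/R')^{1/2}.$$
Since $R'$ is arbitrary, we may assume $\psi\in C_c^\infty((1,\Lambda)\times\mathbb R^{2d})$, with $\vartheta$ absorbed into $\psi$.

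Split $\psi=\psi_\delta+\Omega\psi_2$, where $\psi_\delta=\psi\chi(\Omega/\delta)$ and $\psi_2\in C_c^\infty$.

*The nonresonant part.* Let $\mathcal P=ih\partial_t+\frac{h^2}2\Delta$. Then $\mathcal Pw=\mathcal Pw'=0$ and $\mathcal P\operatorname{Op}(\psi_2)w=O(h)$ in $L^2$. We use
$$e^{-ik\Phi/h}\mathcal Pe^{ik\Phi/h}=ih\partial_t+\tfrac k2|\xi|^2-\tfrac12(hD+k\xi)^2.$$
For $A_k^-$ we also use $\mathcal P\bar v=\overline{h^2\Delta v-\mathcal Pv}$. In both cases,
$$\mathcal P\big(A\operatorname{Op}(\psi_2)w\big)=-A\operatorname{Op}(\Omega\psi_2)w+o(1)\quad\text{in }L^2.$$
Pair this with $w'$ and integrate by parts in $(t,x)$. For fixed $\delta$, the contribution of $\Omega\psi_2$ is therefore $o(1)$.

*The resonant part.* We have
$$\int\|\operatorname{Op}(\psi_\delta)w\|_2^2\,dt=\langle\operatorname{Op}(Q_\delta)f,f\rangle+O_\delta(h),\qquad Q_\delta(x_0,\eta)=\int|\psi_\delta(t,x_0+t\eta,\eta)|^2dt.$$
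The functions $Q_\delta$ are continuous and supported in a fixed compact set. By hypothesis they decrease pointwise to zero as $\delta\downarrow0$. Dini's theorem gives $\sup Q_\delta\to0$. Letting $h\to0$ and then $\delta\to0$ finishes the proof. ∎

**Corollary 5.3.** Fix $\epsilon>0$ and put $\Pi=\chi(hD/\epsilon)$. For every bounded, real, Lipschitz function $\theta(x)$, the families $\theta L_N(1-\Pi)$ and $[\Pi,\theta L_G]$ are negligible.

*Proof.* Since $g\in C^1$, its Fejér means converge in $C^1$. For the first family it therefore suffices to treat $N(\zeta)=|\zeta|^{1+p-n}\zeta^n$ with $n\ne0,1$. In this case
$$DN(\zeta)w=|\zeta|^p\Big(\tfrac{1+p+n}2e^{i(n-1)\arg\zeta}w+\tfrac{1+p-n}2e^{i(n+1)\arg\zeta}\bar w\Big).$$
Thus $\theta L_N=A_{n-1}^++A_{n+1}^-$, with slow coefficients.

Along a line we have $\xi=\eta+x_0/t$. Both $\Omega_{n-1}^+$ and $\Omega_{n+1}^-$ are then polynomials in $1/t$ with constant term
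$$\tfrac12n(n-1)|\eta|^2.$$
They have finitely many zeros unless $\eta=0$. Lemma 5.2 applies with $\psi=1-\chi(\eta/\epsilon)$.

Next, $\theta L_G=A_0^++A_2^-$. Slow coefficients commute with $\Pi$ up to $o(1)$, so
$$[\Pi,\theta L_G]=A_2^-\operatorname{Op}(\psi)+o(1),\qquad\psi=\chi\big((2\xi-\eta)/\epsilon\big)-\chi(\eta/\epsilon).$$
This symbol vanishes wherever $\Omega_2^-=|\xi-\eta|^2$ does. Lemma 5.2 applies again. ∎

### 5.2. Proof of Proposition 5.1

Let $w$ solve (5.1) with $\|w(\Lambda)\|_2=1$. Constants $C$ are independent of $\Lambda,\epsilon,h$. Terms $O(\epsilon)$ may depend on $\Lambda$. Terms $o(1)$ tend to zero as $h\to0$ for fixed $\Lambda$ and $\epsilon$.

Choose $\delta\in(0,1)$ such that $|\phi|\le1$ outside the annulus $\{\delta\le|\xi|\le1/\delta\}$. Let $\tilde\phi=\phi/\max(1,|\phi|)$, and let $\tilde L_G$ be $L_G$ formed with $\tilde\phi$. By Proposition 4.1, for small $h$ its propagator has norm at most $K_0(\tau/t)^{1/20}$, where $K_0$ depends only on $d$ and $M$.

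*The slow part of $w$.* Put $w_j=\theta_j(x)\Pi w$, with $\theta_j$ from (2.6). We have $\|h\nabla\Pi\|\le2\epsilon$ and $[\theta_j,\Pi]=o(1)$. Hence
$$(i\partial_t+\tfrac h2\Delta-\tilde L_G)w_j=(L_G-\tilde L_G)w_j+\Pi L_Nw_j+\mathcal R_jw+O(\epsilon)+o(1).$$
Here
$$\mathcal R_j=[\Pi,\theta_jL_G]+\Pi\theta_jL_N(1-\Pi)$$
is negligible by Corollary 5.3.

If $t\in I$ lies outside $[\delta2^{j-1},2^{j+1}/\delta]$, then $|\phi(x/t)|\le1$ on $\operatorname{supp}\theta_j$. At those times $(L_G-\tilde L_G)w_j=0$. The first two terms on the right therefore have norm at most $t^{-1}\nu_j(t)\|w_j\|_2$, where
$$\nu_j=C_d\varepsilon_0+C\,\mathbf 1_{[\delta2^{j-1},\,2^{j+1}/\delta]}.$$
Duhamel's formula and (5.2) give
$$t^{1/20}\|w_j(t)\|_2\le K_0\Lambda^{1/20}+K_0\int_t^\Lambda\nu_j(\tau)\,\tau^{1/20}\|w_j(\tau)\|_2\frac{d\tau}\tau+O(\epsilon)+o(1).$$

The exceptional time interval has logarithmic length $\log(4/\delta^2)$, independently of $j$ and $\Lambda$. Choose $\varepsilon_0$ with $K_0C_d\varepsilon_0\le1/20$. Gronwall's inequality and summation over $j$ yield
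$$\|\Pi w(t)\|_2\le C(J+1)(\Lambda/t)^{1/10}+O(\epsilon)+o(1).\tag{5.3}$$

*The whole of $w$.* Write $L_Nw=L_N\Pi w+L_N(1-\Pi)w$, and apply Duhamel's formula relative to $L_G$. Use Proposition 4.1 for $\phi$ itself, Corollary 5.3, (5.2) and (5.3). This gives
$$\begin{aligned}\|w(1)\|_2&\le C\Lambda^{1/20}+C\int_1^\Lambda t^{1/20}\|\Pi w(t)\|_2\frac{dt}t+o(1)\\&\le C(J+1)\Lambda^{1/10}+O(\epsilon)+o(1).\end{aligned}$$
Choose $J$ large, then $\epsilon$ small. For all sufficiently small $h$, the right side is at most $\Lambda^{1/6}$. Lemma 2.1(a) completes the proof. ∎

## 6. Proof of Theorem 1

Choose $m'>m$ for which both strict inequalities in the theorem still hold. Dividing $u$ and $\phi$ by $m'$ multiplies $g$ by $(m')^p$. We may therefore assume
$$|g_1|\le M,\qquad\|N\|\le\varepsilon_0,\qquad m<1.$$

### Step 1. The self-similar term

Apply Lemma 2.1(c) with $T=0$, $A=DG(u_\circ)$, $v=u_\circ+z_\circ$ and
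$$\mathcal E=\mathcal Lv-F(v)=\mathcal Lz_\circ-N(u_\circ)+F(u_\circ)-F(u_\circ+z_\circ).$$
By Proposition 4.1, $K_1$ depends only on $d$ and $M$.

Since $d\le3$, we have $\langle y\rangle^{-2}\in L^2$. Thus (3.4) gives $\|z_\circ\|_{X_0}+\|\mathcal E\|_{Y_0}\le C_M\varepsilon_0$. By (2.4), we can take
$$\|V\|_{P_0}\le C(\delta+\varepsilon_0)+C_{\delta,M}(\varepsilon_0+\rho)^p.$$
Choose $\delta$, then $\rho$, then $\varepsilon_0$ small, depending only on $d$ and $M$. The lemma gives $w$ such that $W=z_\circ+w$ satisfies
$$\mathcal LW=F(u_\circ+W)-G(u_\circ),\qquad\|W\|_{X_0}\le C_M\varepsilon_0.\tag{6.1}$$
The Picard iterates involve only $F$ and $\phi(0)$. If $N=0$ or $\phi(0)=0$, then $W=0$.

Choose $\lambda_0>1$ with $g_1|\phi(0)|^p\log\lambda_0\in2\pi\mathbb Z$. Then $u_\circ$ and $z_\circ$ are invariant under scaling by $\lambda_0$. Uniqueness in Lemma 2.1(c) gives $W^{\lambda_0}=W$. Consequently $\{W^\lambda:\lambda>0\}$ is compact in $S(I)$ for each $I=[1,\Lambda]$.

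We also have $|a(t,\xi)-a(t,0)|\lesssim|\xi|^{s-d/2}\log t$ for $t\ge3$. Together these facts give the following statement.

**(L)** Every sequence $\lambda_j\to\infty$ has a subsequence with these properties on $I\times\mathbb R^d$, for some rescaling $(u_*,W_*)$ of $(u_\circ,W)$:

* $u_\phi^{\lambda_j}$ and $u_\circ^{\lambda_j}$ are uniformly bounded and converge locally uniformly to $u_*$;
* $W^{\lambda_j}\to W_*$ almost everywhere, and $|W^{\lambda_j}|\le W^\sharp$ for some $W^\sharp\in L^\infty L^2\cap L^qL^r$.

For the second property, choose the subsequence so that $\sum_j\|W^{\lambda_j}-W_*\|_{S(I)}<\infty$.

### Step 2. The error of the approximate solution

From now on let $v=u_\phi+z+W$, with $z$ from Lemma 3.2. By (6.1),
$$\mathcal E:=\mathcal Lv-F(v)=e+[F(u_\phi+W)-F(v)]+\mathcal E',$$
$$\mathcal E'=F(u_\circ+W)-F(u_\circ)-F(u_\phi+W)+F(u_\phi).$$
The first two terms lie in $Y_3^b$ for $d/4\le b<\sigma/2$, by Lemma 3.2 and (2.1).

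Along a subsequence as in (L), the rescaled $\mathcal E'$ tends to zero almost everywhere. It is dominated by $C(W^\sharp+(W^\sharp)^{1+p})$. Dominated convergence shows that it tends to zero in $S'([1,2])$. Hence
$$\|z\|_{X_T}+\|\mathcal E\|_{Y_T}\longrightarrow0\qquad(T\to\infty).\tag{6.2}$$

### Step 3. Linearization at $u_\phi+W$

Assume $g\in C^1$. We claim that $A=DF(u_\phi+W)$ has type $(1/5,K)$ on $(T,\infty)$ for some $K$ and $T$.

By (2.3) and (6.1),
$$\|DF(u_\circ+W)-DG(u_\circ)\|_{P_0}\le C(\delta+\varepsilon_0)+C_{\delta,M}\varepsilon_0^p.$$
For small $\varepsilon_0(d,M)$, Proposition 4.1 and Lemma 2.1(b) show that $DF(u_\circ+W)$ has type $(1/6,K')$ on $(0,\infty)$. By Proposition 5.1, after enlarging $K'$, the potential $DF(u_\phi)$ has the same type for large times.

Fix $\Lambda\ge2$ with $3K'\Lambda^{1/6}<\Lambda^{1/5}$. By Lemma 2.1(a), it suffices to show that
$$\limsup_{\lambda\to\infty}\|U_A(\lambda,\Lambda\lambda)\|\le3K'\Lambda^{1/6}.\tag{6.3}$$

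Take $\lambda_j\to\infty$ as in (L), and $f_j\rightharpoonup f$ in $L^2$ with $\|f_j\|_2\le1$. On $I=[1,\Lambda]$, put
$$A_j=DF(u_\phi^{\lambda_j}+W^{\lambda_j}),\qquad B_j=DF(u_\phi^{\lambda_j}),\qquad A_*=DF(u_*+W_*).$$
Let $w_*(t)=U_{A_*}(t,\Lambda)f$ and $w_j(t)=U_{B_j}(t,\Lambda)(f_j-f)$.

By (C), $w_j$ is precompact in $L^2(I;L^2_{\rm loc})$. Every limit lies in $L^\infty L^2$ and solves $\mathcal Lw=DF(u_*)w$ with $w(\Lambda)=0$. Hence $w_j\to0$ in $L^2(I;L^2_{\rm loc})$. Now
$$(\mathcal L-A_j)(w_*+w_j)=(A_*-A_j)w_*+(B_j-A_j)w_j.$$
The first term tends to zero in $S'(I)$ by dominated convergence.

By (2.3), the second term is bounded by $(C\delta+C_\delta(W^\sharp)^p)|w_j|$ for every $\delta>0$. We can approximate $(W^\sharp)^p$ in $L^{q/(q-2)}L^{r/p}$ by bounded, compactly supported functions. The local convergence of $w_j$ then shows that this term also tends to zero in $S'(I)$.

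By (2.5),
$$\|U_{A_j}(1,\Lambda)f_j\|_2\le\|w_*(1)\|_2+\|w_j(1)\|_2+o(1)\le3K'\Lambda^{1/6}+o(1).$$
This proves (6.3).

### Step 4. Existence

We apply Lemma 2.1(c) to $v$ and $\mathcal E$ from Step 2.

If $g\in C^1$, take $A$ from Step 3. By (2.3),
$$\|V\|_{P_T}\le C\delta+C_\delta(\|z\|_{X_T}+\rho)^p.$$
Choose $\delta$ small, then $\rho$ small, then $T$ large, using (6.2). No further restriction on $\varepsilon_0$ arises.

If $g$ is only Lipschitz, then $\|\phi\|_\infty<1$. Take $A=DG(u_\phi)$, for which $K_1$ depends only on $d$ and $M$. By (2.4),
$$\|V\|_{P_T}\le C(\delta+\varepsilon_0)+C_{\delta,M}(\varepsilon_0+\|z\|_{X_T}+\rho)^p.$$
Choose $\delta,\rho,\varepsilon_0$ depending only on $d$ and $M$, and then $T$ large.

In both cases we obtain a solution $u=v+w$ with
$$\|w\|_{X_{T'}}\le2K_1\|\mathcal E\|_{Y_{T'}}\longrightarrow0\qquad(T'\to\infty).$$
This proves (1.2).

If $\phi(0)=0$ or $N=0$, then $W=\mathcal E'=0$ and $\sigma=s$. In that case $z,w\in X_T^b$ for every $b<s/2$, which proves part 2.

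### Step 5. Uniqueness and optimality

Let $\tilde u$ be any solution such that $\tilde w=\tilde u-v$ is $O(t^{-d/4})$ in $L^2$. Then
$$|\mathcal L\tilde w+\mathcal E|\lesssim(|v|^p+|\tilde w|^p)|\tilde w|.$$
Rescale $[t,2t]$ to $[1,2]$. Divide this interval into a bounded number of short intervals on which $\||v|^p\|_P$ is small. On each of them, apply the Strichartz estimate, (2.1) and a continuity argument. For large $T'$ this gives
$$\|\tilde w\|_{X_{T'}}\lesssim\sup_{t>T'}t^{d/4}\|\tilde w(t)\|_2+\|\mathcal E\|_{Y_{T'}}.\tag{6.4}$$

If $\tilde u$ satisfies (1.2), the right side tends to zero. Thus $\tilde w$ lies in the uniqueness ball of Lemma 2.1(c) for large $T'$, and $\tilde u=u$ there. This completes part 1.

Finally, suppose that $\|\tilde u-u_\phi\|_2=o(t^{-d/4})$. Along a sequence as in (L), $(\tilde u-u_\phi)^{\lambda_j}$ tends to zero in $L^\infty L^2$. By (6.4) it is bounded in $L^qL^r$. Hence $\tilde u^{\lambda_j}\to u_*$ in $L^{1+p}_{\rm loc}$, and $\mathcal Lu_*=F(u_*)$.

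But $\mathcal Lu_*=G(u_*)$, so $N(u_*)=0$. If $\phi(0)\ne0$, the argument of $u_*$ takes every value, which forces $N=0$. Together with (1.2), this proves part 3. ∎

## 7. Proof of Theorem 2

The proof combines a cancellation, analogous to that of Cazenave and Haraux for the logarithmic nonlinearity [14], with a compactness construction in the spirit of [15].

**A stability inequality.** Write $F(\zeta)=V(\zeta)\zeta$, with $V$ real. Since $p\le1$,
$$|V(u)-V(v)|\,|v|\le C\|g'\|_\infty|v|^p|u-v|.$$
For $|u-v|\le|v|/2$, this is the Lipschitz bound for $V$ away from zero. Otherwise, use $|V(u)-V(v)|\le C\|g'\|_\infty|u-v|^p$ and $|v|^{1-p}\lesssim|u-v|^{1-p}$. Consequently
$$\begin{aligned}\big|\operatorname{Im}[(F(u)-F(v))\overline{(u-v)}]\big|&=\big|(V(u)-V(v))\operatorname{Im}[v\overline{(u-v)}]\big|\\&\le C\|g'\|_\infty|v|^p|u-v|^2.\end{aligned}\tag{7.1}$$
There is no term $|u-v|^{2+p}$ here. This is why a decay rate of $t^{-d/4}$ is not needed.

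**The approximate solution.** For $t\ge3$, set
$$v=\{\Pi_1a\}_1+\sum g_nZ_n(\Pi_na_n).$$
By (3.3), $\|v(t)\|_\infty\le C_d\|\phi\|_\infty t^{-d/2}$ when $\varepsilon_1\le1$.

Since $d\ge2$ and $\|\langle y\rangle^{-2}\|_{L^d_\xi}=Ct^{-1/2}$, we have
$$\|\langle y\rangle^{-2}f\|_2\lesssim t^{-1/2}\|f\|_{L^2\cap L^\infty}.$$
Apply this to $\Pi_na_n$ and $|n|^{-1}t\partial_t(\Pi_na_n)$, which are uniformly bounded in $L^2\cap L^\infty$. Together with (3.2), (3.3), (3.6) and Lemma 3.1, it gives
$$\|v-u_\phi\|_2+t\|\mathcal Lv-F(u_\phi)\|_2\lesssim t^{-s/2}\log^2t.\tag{7.2}$$
The $L^\infty$ bounds on $v$ and $u_\phi$ allow us to replace $F(u_\phi)$ by $F(v)$ in (7.2).

**Passage to the limit.** By (2.1) and the Strichartz estimate, (1.1) is locally well posed in $L^2$, with existence time depending only on the norm. For $w\in S$ with $\mathcal Lw\in S'$, mollification gives
$$\frac d{dt}\|w\|_2^2=2\operatorname{Im}\int\mathcal Lw\,\bar w\,dx.$$
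In particular, mass is conserved and solutions are global.

Let $u_j$ be the solution with $u_j(j)=v(j)$. By (7.1) and (7.2),
$$\Big|\frac d{dt}\|u_j-v\|_2\Big|\le\frac{C_d\varepsilon_1}t\|u_j-v\|_2+Ct^{-1-s/2}\log^2t.$$
Choose $\varepsilon_1$ so that $C_d\varepsilon_1\le1/4<s/2$. Integrating backward from $t=j$ gives
$$\|u_j(t)-v(t)\|_2\le Ct^{-s/2}\log^2t\qquad(3\le t\le j),\tag{7.3}$$
uniformly in $j$.

The masses of the $u_j$ are bounded, so $u_j$ is bounded in $S(I)$ for each compact $I$. By (C), a subsequence converges almost everywhere to a function $u$, and we may assume that $u_j(3)$ converges weakly in $L^2$. Then $F(u_j)\rightharpoonup F(u)$ in $L^{q'}_{\rm loc}L^{r'}$.

Passing to the limit in Duhamel's formula shows that $u$ is a global solution and that $u_j(t)\rightharpoonup u(t)$ for every $t$. Weak lower semicontinuity in (7.3), together with (7.2), proves the theorem. ∎

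## References

1. S. Masaki, H. Miyazaki, K. Uriya, *Long-range scattering for nonlinear Schrödinger equations with critical homogeneous nonlinearity in three space dimensions*, Trans. Amer. Math. Soc. 371 (2019), 7925–7947; arXiv:1706.03491.
2. S. Masaki, H. Miyazaki, *Long range scattering for nonlinear Schrödinger equations with critical homogeneous nonlinearity*, SIAM J. Math. Anal. 50 (2018), 3251–3270.
3. M. Kawamoto, H. Miyazaki, *Long-range scattering for a critical homogeneous type nonlinear Schrödinger equation with time-decaying harmonic potentials*, arXiv:2206.08168.
4. J. Shen, Y. Wu, *Modified wave operators for the critical long-range nonlinear Schrödinger equation*, arXiv:2611.31754.
5. M. Kawamoto, H. Mizutani, *Modified wave operators for the defocusing cubic nonlinear Schrödinger equation in one space dimension with large scattering data*, arXiv:2506.01871.
6. T. Ozawa, Comm. Math. Phys. 139 (1991), 479–493; J. Ginibre, T. Ozawa, Comm. Math. Phys. 151 (1993), 619–645.
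7. A. Shimomura, S. Tonegawa, *Long-range scattering for nonlinear Schrödinger equations in one and two space dimensions*, Differential Integral Equations 17 (2004).
8. N. Hayashi, P. I. Naumkin, A. Shimomura, S. Tonegawa, *Modified wave operators for nonlinear Schrödinger equations in one and two dimensions*, Electron. J. Differential Equations 2004, No. 62.
9. N. Hayashi, C. Li, P. I. Naumkin, *Critical nonlinear Schrödinger equations in higher space dimensions*, J. Math. Soc. Japan 70 (2018), 1475–1492.
10. T. Cazenave, I. Naumkin, *Modified scattering for the critical nonlinear Schrödinger equation*, J. Funct. Anal. 274 (2018).
11. M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.
12. C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.
13. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
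14. T. Cazenave, A. Haraux, *Équations d'évolution avec non linéarité logarithmique*, Ann. Fac. Sci. Toulouse Math. 2 (1980).
15. K. Nakanishi, *Asymptotically-free solutions for the short-range nonlinear Schrödinger equation*, SIAM J. Math. Anal. 32 (2001).
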